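\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{conj}[thm]{CONJECTURE}
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prob}[thm]{PROBLEM}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{quest}[thm]{QUESTION}

\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\mE}{{\mathbb E}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\GL}{{\mathbf{GL}}}
\newcommand{\SL}{{\mathbf{SL}}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title{A Zassenhaus lemma for solenoids in foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

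\thanks{2020 {\it Mathematics Subject Classification}. Primary 57R30, 37C85; Secondary 37B45, 37H15, 20E18}


\maketitle

\section{Introduction}\label{sec-intro}

Let $M_0 \leftarrow M_1 \leftarrow M_2 \leftarrow \cdots$ be a tower of closed connected manifolds in which every map is a covering of degree at least two. Its inverse limit $\cS$ is a \emph{solenoid} with base $M_0$. The path components of $\cS$ are the leaves of a minimal lamination. The tower determines a chain of subgroups of finite index,
$$\G = \pi_1(M_0) = \G_0 \supset \G_1 \supset \G_2 \supset \cdots ,$$
and the fiber of $\cS \to M_0$ is the Cantor set $X = \varprojlim \G/\G_{\ell}$. The action of $\G$ on $X$ is minimal and equicontinuous. Conversely, every equicontinuous matchbox manifold is a solenoid \cite{CH2013}.

When the $\G_{\ell}$ are normal, $\cS$ is a \emph{McCord solenoid}. Its fiber is then a profinite group $K$, on which $\G$ acts by left translations. When every subgroup of finite index in $\G$ contains some $\G_{\ell}$, we call $\cS$ the \emph{universal solenoid} of $M_0$. For a closed surface of genus at least two, this is the universal hyperbolic solenoid of Sullivan \cite{Sullivan}.

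Throughout, $0 < \alpha \leq 1$. By a $C^{1+\alpha}$-foliation we mean one whose transverse changes of coordinates are $C^1$ with locally $\alpha$-H\"older derivatives. Every $C^2$-foliation is of this kind. The codimension is arbitrary, and the ambient manifold need not be compact.

\begin{defn}\label{def-embed}
An \emph{embedding} of $\cS$ in a foliation $\F$ of a manifold $M$ is a continuous injection $\iota \colon \cS \to M$ which maps each leaf of $\cS$ onto a leaf of $\F$.
\end{defn}

The image is a minimal set of $\F$. No regularity of $\iota$ is assumed. Clark and Hurder posed the following problem in \cite[Problem~1.1]{CH2011}, for minimal matchbox manifolds in general.

\begin{prob}\label{prob-embed}
Which solenoids embed in a foliation of a given differentiability class?
\end{prob}

Clark and Fokkink \cite{CF} studied topological embeddings, and found an obstruction in codimension one. Clark and Hurder \cite{CH2011} constructed $C^{\infty}$-embeddings for uncountably many McCord solenoids with abelian fibers. Hurder \cite{Hurder} later found minimal matchbox manifolds which embed in no $C^1$-foliation, but his examples are not solenoids. The equicontinuous case is described in \cite{ABLN} as open beyond the toral examples. Question~9.5 of \cite{CH2011} asks whether the algebraic structure of the fiber can obstruct an embedding, and Conjecture~9.6 there predicts that it does so in class $C^2$.

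\begin{conj}[Clark--Hurder]\label{conj-CH}
The fiber of a McCord solenoid embedded in a $C^2$-foliation has an open abelian subgroup.
\end{conj}

In this paper we prove that there are algebraic obstructions of this kind, valid for every base and in every codimension. They concern solvability rather than commutativity. In particular, the universal hyperbolic solenoid does not embed in any $C^2$-foliation.

Our guide is the Zassenhaus lemma, which rests on the fact that iterated commutators of small elements of a Lie group converge to the identity. Ghys \cite{Ghys} proved an analogous fact for analytic diffeomorphisms close to the identity, and Eskif and Rebelo \cite{ER} gave estimates with finitely many derivatives in dimension one. The holonomy of a solenoid has many elements which are $C^0$-close to the identity on $X$. However, an embedding provides no modulus of equicontinuity, and the derivatives of these elements may be very large, since the ambient foliation may be hyperbolic in some directions. Most of our work goes into removing those directions.

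\section{Main Theorems}\label{sec-results}

\begin{thm}\label{thm-universal}
Suppose that the universal solenoid of $M_0$ embeds in a $C^{1+\alpha}$-foliation. Then every finite-dimensional representation of $\pi_1(M_0)$, over any field, has virtually solvable image.

In particular, the universal hyperbolic solenoid does not embed in a $C^{1+\alpha}$-foliation of any codimension, for any $\alpha > 0$.
\end{thm}

A manifold and its finite covers have the same universal solenoid. Thus the theorem also excludes every $M_0$ whose fundamental group virtually surjects onto a non-abelian free group. For a natural class of bases, which includes the closed locally symmetric spaces of non-positive curvature, it gives a complete answer.

\begin{cor}\label{cor-flat}
Let $M_0$ be a closed manifold of non-positive curvature with linear fundamental group. The following are equivalent:
\begin{enumerate}
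\item the universal solenoid of $M_0$ embeds in a $C^{1+\alpha}$-foliation, for some $\alpha>0$;
\item it embeds in a $C^{\infty}$-foliation;
\item $M_0$ is flat.
\end{enumerate}
\end{cor}

Theorem~\ref{thm-universal} follows from a restriction on arbitrary towers, normal or not.

\begin{thm}\label{thm-tower}
Suppose that the solenoid defined by the chain $\{\G_{\ell}\}$ embeds in a $C^{1+\alpha}$-foliation. Then for each $m \geq 1$ there is an index $\ell(m)$ with the following property. If $\bk$ is any field, and $\rho \colon \G \to \GL_m(\bk)$ is a representation such that $\rho(\G_{\ell})$ is solvable for some $\ell$, then $\rho(\G_{\ell(m)})$ is solvable.
\end{thm}

For McCord solenoids we obtain obstructions which depend on the fiber alone.

\begin{thm}\label{thm-fiber}
Let $K$ be the fiber of a McCord solenoid which embeds in a $C^{1+\alpha}$-foliation.
\begin{enumerate}
\item For each $m$, there is an open subgroup of $K$ which has solvable image in every continuous $m$-dimensional representation of $K$ over every finite field. In particular, if $K$ is a closed subgroup of $\GL_m(\widehat{\mZ})$, then $K$ has an open prosolvable subgroup.
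\item If $K$ is a $p$-adic Lie group, then $K$ has an open solvable subgroup.
\end{enumerate}
\end{thm}

For example, the groups $\SL_2(\mZ_p)$, $\SL_2(\widehat{\mZ})$ and $\prod_p \SL_2(\mZ/p\mZ)$, and the non-abelian free profinite groups, never occur as such a fiber. This holds whatever the base, and whichever dense subgroup acts as the holonomy.

These results all come from one dynamical theorem. Let $\mF$ be the free group on a finite generating set of $\G$, and let $\Sigma \subset \mF$ consist of the identity, the generators and their inverses. Let $s_1, s_2, \ldots$ be independent and uniformly distributed in $\Sigma$, and set $u_n = s_n \cdots s_1$. We write $\mP$ and $\mE$ for probability and expectation, and we use the same letter for an element of $\mF$ and its image in a quotient group.

For a symmetric subset $Z$ of a group, with $1 \in Z$, let $Z^k$ be the set of products of $k$ elements of $Z$, and put
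$$\cC_k(Z) = \{ ghg^{-1}h^{-1} \mid g,h \in Z^k \}.$$
This set is again symmetric and contains $1$, so we may form the iterates $\cC_k^j(Z)$. Finally, let $B_r$ be the ball of radius $r$ about the origin in a Euclidean space, and set
$$\theta = \frac{\alpha}{1+\alpha}, \qquad \e_j = 2^{-(1+\theta)^j}.$$

\begin{thm}[Zassenhaus lemma]\label{thm-zass}
Suppose that $\cS$ embeds in a $C^{1+\alpha}$-foliation. Let $k \geq 1$ and $\e > 0$. For all large $n$, there exist a finite symmetric set $Z \subset \G$ containing $1$, and a topological embedding $X \subset \mR^d$ with $0 \in X$, such that:
\begin{enumerate}
\item $\mP[u_{2n} \in Z] \geq e^{-\e n}$;
\item for every $j \geq 0$ and $\gamma \in \cC_k^j(Z)$, the function $z \mapsto \gamma z - z$ on $X \cap B_1$ is bounded by $\e_j$ and is $\e_j$-Lipschitz.
\end{enumerate}
\end{thm}

Section~\ref{sec-models} replaces the foliation by finitely many local diffeomorphisms of $\mR^q$. The key step is in section~\ref{sec-slow}. There we show that the vectors which do not grow exponentially along the random walk form a \emph{continuous} subbundle over $X$. Section~\ref{sec-center} shows that $X$ lies in a $C^{1+\alpha}$-submanifold tangent to this subbundle, so that the hyperbolic directions can be discarded. Theorem~\ref{thm-zass} is proved in section~\ref{sec-commutators}. The other theorems are deduced in sections~\ref{sec-linear} and \ref{sec-padic}, and section~\ref{sec-remarks} describes what is left open.

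\section{Smooth models}\label{sec-models}

\begin{defn}\label{def-model}
A \emph{model} of dimension $q$ consists of a topological embedding $X \subset \mR^q$ and maps $f_s \colon \mR^q \to \mR^q$, for $s \in \Sigma$, with bounded $\alpha$-H\"older derivatives, such that $f_s = s$ on $X$, $f_1 = Id$, and $f_{s^{-1}} \circ f_s = Id$ near $X$.
\end{defn}

For a word $w = s_n \cdots s_1$ set $f_w = f_{s_n} \circ \cdots \circ f_{s_1}$. Its germ along $X$ depends only on the element $w \in \mF$. We do not require these germs to satisfy the relations of $\G$.

To construct a model, it suffices to embed $X$ in $\mR^q$ so that each generator $s$ agrees, near each point of $X$, with a local $C^{1+\alpha}$-diffeomorphism. Indeed, a fine clopen partition of $X$ lets us assemble these into one local diffeomorphism defined near $X$. It is injective on $X$, hence on a neighborhood of $X$. We use its inverse for $s^{-1}$, and multiply both maps by a cutoff function.

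\begin{prop}\label{prop-model}
If $\cS$ embeds in a $C^{1+\alpha}$-foliation of codimension $q$, then there is a model of dimension $q$.
\end{prop}

\begin{proof}
The fiber $X$ has a neighborhood $D \times X$ in $\cS$, where $D$ is a disk. Partition $X$ into finitely many clopen sets $X_i$, such that $\iota(X_i)$ lies in a foliation box $W_i$ with $\iota^{-1}(W_i) \subset D \times X$. A plaque of $W_i$ which meets $\iota(\cS)$ is contained in $\iota(\cS)$. Its preimage is connected, so it lies in a single slice $D \times \{y\}$. The transverse coordinate of $W_i$ is therefore injective on $\iota(X_i)$. After translating the images apart, we obtain an embedding $X \subset \mR^q$.

For a generator $s$, the lifts of a suitable loop in $M_0$ are paths $\sigma_y$ from $y$ to $sy$ which depend continuously on $y \in X$. A chain of foliation boxes covering the leafwise path $\iota \circ \sigma_x$ also covers $\iota \circ \sigma_y$ for $y$ near $x$. Hence $s$ agrees near $x$ with the holonomy map of this chain.
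\end{proof}

\section{The slow subbundle}\label{sec-slow}

Let $\mu$ be the invariant probability measure on $X$. It has full support. It is the only stationary measure for the random walk, since a stationary measure is uniform on each $\G/\G_{\ell}$. We use the random ergodic theorem \cite[Chapter~I]{Kifer}: an ergodic stationary measure gives an ergodic skew product over the shift on $\Sigma^{\mathbb N}$. For $\mu$, all powers of this skew product are ergodic, because $1 \in \Sigma$.

A \emph{cocycle} is an action of $\mF$ on a Euclidean vector bundle $V$ over $X$, by linear maps $A_w(x) \colon V_x \to V_{wx}$, where the norms of the $A_s$, $s \in \Sigma$, are bounded. It may be continuous, or only measurable and defined almost everywhere. We often omit $x$ from the notation. The group $\mF$ also acts on the projective bundle $\Proj(V)$. The \emph{mean expansion} of a probability measure $\nu$ on $\Proj(V)$ is
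$$\int \mE \log \frac{|A_{s_1}v|}{|v|} \, d\nu([v]).$$
If $\nu$ is invariant, its mean expansion is zero, because the substitution $(s,[v]) \mapsto (s^{-1},[A_s v])$ preserves the measure and changes the sign of the logarithm.

Define the space of \emph{slow vectors} at $x$ by
$$E(x) = \Big\{ v \in V_x ~\Big|~ \limsup_{n \to \infty} \frac{1}{n}\log |A_{u_n}(x) v| \leq 0 ~ \text{almost surely} \Big\}.$$
These spaces are measurable in $x$. Conditioning on the first step shows that they are invariant, so their dimension $d$ is constant almost everywhere. We call $E$ the \emph{slow subbundle}. It is a term of the non-random filtration of Furstenberg and Kifer \cite{FK,Kifer}; see also \cite{CDK}. That filtration is in general only measurable. For a symmetric walk on an equicontinuous Cantor set, more is true.

\begin{thm}\label{thm-slow}
The slow subbundle of a continuous cocycle agrees almost everywhere with a continuous invariant subbundle.
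\end{thm}

The first lemma collects standard facts. The proof of its last part is an argument of Furstenberg \cite{Furstenberg}.

\begin{lemma}\label{lem-basic}
For any cocycle, the following hold.
\begin{enumerate}
\item If $E \neq 0$, then for almost every $x$, almost surely, $\log \| (A_{u_n}(x)|_{E})^{\pm 1}\| = o(n)$.
\item If $N \subset E$ is an invariant measurable subbundle, then the slow subbundle of $V/N$ is $E/N$.
\item If $\Proj(V)$ carries a stationary probability measure with mean expansion at most $0$, then $E \neq 0$.
\item If the cocycle is continuous and $E \neq 0$, then $\Proj(V)$ carries an invariant probability measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Using a basis of $E(x)$, we get $\|A_{u_n}|_E\| \leq e^{o(n)}$. The bounded function $\log|\det A_s(x)|_E|$ has mean zero, by the substitution used above. Hence $\log |\det A_{u_n}|_E| = o(n)$, and the bound on the inverse follows.

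(2) Let $h$ denote the distance to $N$, and put $v_j = A_{u_j}(x)v$. Let $R_n$ be the maximum of $1$ and the norms $\|A_{s_n \cdots s_{j+1}}(u_j x)|_N\|$ for $0 \leq j < n$. By (1), $R_n = e^{o(n)}$ almost surely. The cocycle is block triangular for the splitting $N \oplus N^{\perp}$, and its off-diagonal blocks are bounded. So there is a constant $C$ with
\begin{equation}\label{eq-triangular}
|v_n| \leq R_n \Big( |v| + C \sum_{j=0}^{n} h(v_j) \Big).
\end{equation}
Thus $v$ is slow whenever its class in $V/N$ is slow. The converse is clear.

(3) Some ergodic component of the measure has mean expansion at most $0$. This component projects to $\mu$, and by the ergodic theorem almost every direction for it is slow.

(4) Give $E$ the measure obtained from $\mu$ and Lebesgue measure on the fibers. The formula
$$(\pi(w)\phi)(A_w v) = |\det A_w|_E|^{-1/2} \, \phi(v)$$
defines a unitary representation on $L^2(E)$. The operator $T = \mE\, \pi(s_1)$ is a self-adjoint contraction. Let $\phi$ be the indicator function of the unit ball bundle. Then, for some $c > 0$,
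$$\langle T^n \phi, \phi \rangle \geq c \, \mE \int \max\big\{\|A_{u_n}|_E\|, \|(A_{u_n}|_E)^{-1}\|\big\}^{-2d} \, d\mu .$$
By (1) this does not decay exponentially, so $\|T\| = 1$. As $1 \in \Sigma$, the number $-1$ is not in the spectrum of $T$. Hence there are unit vectors $\phi_i$ with $\|\pi(s)\phi_i - \phi_i\| \to 0$ for all $s \in \Sigma$. Push the probability densities $|\phi_i|^2$ forward to the compact space $\Proj(V)$. Any weak limit is invariant.
\end{proof}

Let $E'$ be a field of $d$-planes, not necessarily invariant, and let $h_x(v)$ be the distance from $v \in V_x$ to $E'(x)$. Let $\Lambda > 1$, and let $\xi$ be a unit vector orthogonal to $E'(x)$. We say that a word $w$ is \emph{good} for $(x,\xi)$ if
\begin{equation}\label{eq-good}
\|A_w(x)|_{E'(x)}\| < \Lambda, \qquad h_{wx}(A_w \xi) > \Lambda^6, \qquad |A_w \xi| < \Lambda \, h_{wx}(A_w \xi).
\end{equation}
Any $v \in V_x$ can be written as $v = e + h_x(v)\,\xi$ with $e \in E'(x)$, where $\xi$ is chosen arbitrarily if $h_x(v) = 0$. We call $w$ good for $(x,v)$ if it is good for $(x,\xi)$.

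The next lemma produces a clopen set on which good words can be chosen again and again.

\begin{lemma}\label{lem-trap}
Suppose that the cocycle is continuous and $E \neq V$. There exist $n \geq 1$, $\Lambda \geq 3$, a continuous field $E'$ of $d$-planes, and a non-empty clopen set $Y \subset X$, such that for all $x \in Y$ and $v \in V_x$,
\begin{equation}\label{eq-trap}
\mP[u_n ~\text{is good for}~ (x,v)] > 0.99, \qquad \mP[u_n x \in Y] \geq 1/4 .
\end{equation}
If $E$ agrees almost everywhere with a continuous field, then $E'$ can be taken to be that field.
\end{lemma}

\begin{proof}
In the first two steps, $h$ is the distance to $E$.

\emph{Step 1.} Let $g_k(x)$ be the minimum of $\mE \log h(A_{u_k}(x)\xi)$ over unit vectors $\xi \perp E(x)$. We claim that $\int g_k \, d\mu > 0$ for some $k$. This is the usual criterion for expansion on average; compare \cite{DD}.

Suppose not. Choose measurable minimizers $\xi_k(x)$, and trivialize $V/E$ measurably and isometrically. Let $\nu_k$ be the average, over $0 \leq j < k$, of the laws of $[A_{u_j}(x)\xi_k(x)] \in \Proj(V/E)$, where $x$ has law $\mu$. The mean expansion of $\nu_k$ is $k^{-1}\int g_k \, d\mu \leq 0$. Let $\nu$ be a weak limit of the $\nu_k$. All these measures project to $\mu$. By Lusin's theorem, convergence therefore holds on bounded functions which are measurable in $x$ and continuous along the fibers. It follows that $\nu$ is stationary, with mean expansion at most $0$. This contradicts parts (2) and (3) of Lemma~\ref{lem-basic}.

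\emph{Step 2.} Fix such a $k$, and set $\lambda = k^{-1}\int g_k \, d\mu$ and $\tau = \lambda/20$. For a unit vector $\xi \perp E(x)$, put $v_j = A_{u_j}(x)\xi$. The increments $\log h(v_{(i+1)k}) - \log h(v_{ik})$ are uniformly bounded. Their conditional expectations, given the first $ik$ steps, are at least $g_k(u_{ik}x)$. Apply Kolmogorov's maximal inequality to the martingale formed by the increments minus their conditional expectations. Apply the ergodic theorem to the sums of the $g_k(u_{ik}x)$, which do not involve $\xi$. We conclude that for almost every $x$, with probability tending to $1$ uniformly in $\xi$,
$$\log h(v_n) - \log h(v_j) \geq \lambda(n-j) - \tau n \quad \text{for all} ~ 0 \leq j \leq n .$$
With probability tending to $1$ we also have $R_n \leq e^{\tau n}$, where $R_n$ is defined with $N = E$. On these events $h(v_n) \geq e^{19 \tau n}$, and (\ref{eq-triangular}) gives $|v_n| \leq C' n \, e^{2\tau n} h(v_n)$.

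Take $\Lambda = e^{3\tau n}$, and fix $n$ large. Then $\Lambda \geq 3$. Moreover, for all $x$ in a set of measure greater than $0.99$, and all $\xi$, the inequalities (\ref{eq-good}) hold for the field $E$ with probability greater than $0.999$.

\emph{Step 3.} The bundle $V$ is trivial, and every non-empty closed subset of $X$ is a retract of $X$. By Lusin's theorem, there is thus a continuous field $E'$ which equals $E$ outside a set $B$ of measure less than $10^{-6}$. Any such field will do. The points $x$ with $\mP[u_n x \in B] \geq 10^{-3}$ have measure at most $10^{-3}$. Let $G$ be the set of $x$ at which the first inequality of (\ref{eq-trap}) holds for the field $E'$ and all $\xi$. Then $\mu(G) > 0.98$. The set $G$ is open, because the inequalities (\ref{eq-good}) are strict and the unit spheres are compact. So for some $\ell$, it contains a union $G'$ of fibers of $X \to \G/\G_{\ell}$ with $\mu(G') > 0.9$.

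\emph{Step 4.} Among the unions $Y \subset G'$ of such fibers, choose one which maximizes
$$(\mu \times \mP)\{x \in Y,~ u_n x \in Y\} - \tfrac{1}{2}\mu(Y).$$
The value at $G'$ is positive, so $Y \neq \emptyset$. The function $x \mapsto \mP[u_n x \in Y]$ is constant on each fiber $U \subset Y$. If it were less than $1/4$ on $U$, then by symmetry of the walk, removing $U$ would decrease the first term by less than $\mu(U)/2$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-slow}]
We use induction on the rank of $V$, and may assume that $0 \neq E \neq V$. Apply Lemma~\ref{lem-trap}. Define an open set $\cO \subset V$ by
$$\cO(x) = \{ v \in V_x \mid |v| < 2\Lambda \, h_x(v)\} ~\text{ for } x \in Y, \qquad \cO(x) = \emptyset ~\text{ for } x \notin Y .$$
Suppose that $x$ and $wx$ lie in $Y$ and that $w$ is good for $(x,v)$. Put $v' = A_w v$. Writing $v = e + h(v)\xi$ and using (\ref{eq-good}), we get
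$$h(v') \geq \Lambda^6 h(v) - \Lambda |v|, \qquad |v'| \leq 2\Lambda^2 |v| + \Lambda h(v').$$
As $\Lambda \geq 3$, these give two implications:
\begin{enumerate}
\item[(a)] if $v \in \cO$, then $|v'| \geq h(v') \geq \Lambda^4 |v|$, and $v' \in \cO$;
\item[(b)] if $v' \notin \cO$, then $|v'| \leq 4\Lambda^2 |v|$.
\end{enumerate}
Let $Q \subset V$ be the set of vectors whose $\mF$-orbit does not meet $\cO$. It is closed, invariant, stable under scalars, and different from $V$.

\emph{The set $Q$ is a continuous subbundle.} Suppose that $v, \tilde v \in Q(x)$ but $v + \tilde v \notin Q(x)$. After applying an element of $\mF$, we may assume that $v + \tilde v \in \cO(x)$. By (\ref{eq-trap}), there is a word $w$ with $wx \in Y$ which is good for all three vectors. Apply it, and repeat this $j$ times. By (a), the length of the sum is multiplied by at least $\Lambda^{4j}$. By (b), the length of each summand is multiplied by at most $(4\Lambda^2)^j$. This is impossible for large $j$. Hence each $Q(x)$ is a linear space. Its dimension is upper semicontinuous and invariant, so it is constant by minimality. As $Q$ is closed, it is a continuous subbundle.

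\emph{Every invariant probability measure $\nu$ on $\Proj(V)$ is carried by $\Proj(Q)$.} Regard $\cO$ as a subset of $\Proj(V)$. Consider the pairs $([v],w)$, with $w$ of length $n$, for which $v \in \cO$ and $A_w v \in \cO$. By (\ref{eq-trap}) and (a), those with $|A_w v| > |v|$ have $(\nu \times \mP)$-measure at least $0.24 \, \nu(\cO)$. Those with $|A_w v| < |v|$ have measure at most $0.01 \, \nu(\cO)$, since for them $w$ is not good. The measure-preserving involution $([v],w) \mapsto ([A_w v], w^{-1})$ exchanges these two sets. Thus $\nu(\cO) = 0$, and the claim follows by invariance.

Such a measure exists by Lemma~\ref{lem-basic}(4), and its mean expansion is zero. By Lemma~\ref{lem-basic}(3), the slow subbundle $N = E \cap Q$ of $Q$ is non-zero. By induction applied to $Q$, we may take $N$ to be continuous. By induction applied to $V/N$, and Lemma~\ref{lem-basic}(2), the same holds for $E/N$. Hence it holds for $E$.
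\end{proof}

\section{Center manifolds}\label{sec-center}

A model has a continuous derivative cocycle $A_w(x) = Df_w(x)$ on $X \times \mR^q$. We call the model \emph{neutral} if $\log \|A_{u_n}(x)^{\pm 1}\| = o(n)$ almost surely, for almost every $x$.

\begin{thm}\label{thm-neutral}
If there is a model of dimension $q$, then there is a neutral model of dimension $d \leq q$, with the same exponent $\alpha$.
\end{thm}

The proof uses Whitney's extension theorem to place $X$ in a center manifold. We borrow this idea from Bonatti and Crovisier \cite{BC}, who treated partially hyperbolic sets of a single diffeomorphism.

\begin{proof}
Let $E$ be the continuous invariant subbundle given by Theorem~\ref{thm-slow}, let $d$ be its rank, and let $h_x$ be the distance to $E(x)$. If $d = q$, the model is neutral by Lemma~\ref{lem-basic}(1). Otherwise, apply Lemma~\ref{lem-trap} with $E' = E$. Since $E$ is invariant, for each $x \in Y$ and $v \in \mR^q$ there is a word $w$ of length $n$ with $wx \in Y$ and
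\begin{equation}\label{eq-dominate}
\begin{gathered}
\|A_w(x)|_E\| \leq \Lambda, \qquad h_{wx}(A_w(x) v) \geq \Lambda^6 h_x(v), \\
|A_w(x) v| \leq \Lambda |v| + \Lambda \, h_{wx}(A_w(x) v).
\end{gathered}
\end{equation}
Choose $L > 0$ such that for all words $w$ of length $n$ and all $x,y \in X$,
$$|wy - wx - A_w(x)(y-x)| \leq L|y-x|^{1+\alpha}, \qquad \|A_w(y) - A_w(x)\| \leq L|y-x|^{\alpha}.$$
Let $\delta > 0$ be small in terms of these data. Call $x,y \in X$ \emph{close} if $|\gamma x - \gamma y| \leq \delta$ for all $\gamma \in \G$. This relation is invariant. By equicontinuity, it holds whenever $|x-y|$ is small enough.

\emph{Claim 1. If $x \in Y$ and $y$ is close to $x$, then $h_x(y-x) \leq L|y-x|^{1+\alpha}$.}

Put $r = |y-x|$ and $h = h_x(y-x)$, and suppose that $h > Lr^{1+\alpha}$. Choose $w$ as in (\ref{eq-dominate}) for $v = y-x$. Let $r',h'$ be the corresponding numbers for the pair $(wx,wy)$. The error in the linear approximation is less than $h$, so
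$$h' \geq (\Lambda^6 - 1)h, \qquad r' \leq \Lambda r + \Lambda(h'+h) + h \leq 3\Lambda \max\{r,h'\}.$$
If $h' \leq r$, then $L (r')^{1+\alpha} \leq 9\Lambda^2 L r^{1+\alpha} < h'$. If $h' > r$, then $L(r')^{1+\alpha} \leq 3\Lambda L \delta^{\alpha} h' < h'$. In both cases the new pair again violates the claim. Repeating the step makes $h$ tend to infinity, although $h \leq \delta$ for every close pair. This proves Claim 1.

\emph{Claim 2. If $x \in Y$, $y$ is close to $x$, and $v \in E(y)$ is a unit vector, then $h_x(v) \leq L|y-x|^{\alpha}$.}

Put $r = |y-x|$ and $h = h_x(v)$, and suppose that $h > Lr^{\alpha}$. Choose $w$ as in (\ref{eq-dominate}) for $v$. As $E$ is continuous and $\delta$ is small, $|A_w(y)v| \leq 2\Lambda$. Let $v' \in E(wy)$ be the unit vector in the direction of $A_w(y)v$. Then
$$h' = h_{wx}(v') \geq \frac{\Lambda^6 - 1}{2\Lambda}\, h > 2\Lambda h .$$
By Claim 1,
$$r' = |wy - wx| \leq \Lambda r + (\|A_w(x)\| + 1)L r^{1+\alpha} \leq 2\Lambda r .$$
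So $h' > L(r')^{\alpha}$, and we can repeat the step. This contradicts $h \leq 1$, and proves Claim 2.

Finitely many translates of $Y$ cover $X$, and $E$ is invariant. The two claims therefore give a constant $C$ such that for all $x,y \in X$,
\begin{equation}\label{eq-whitney}
h_x(y-x) \leq C|y-x|^{1+\alpha}, \qquad \operatorname{dist}(E(x),E(y)) \leq C|y-x|^{\alpha}.
\end{equation}
As $X$ has no isolated points, $d \geq 1$.

Partition $X$ into small clopen sets $X_i$, choose $x_i \in X_i$, and let $\pi_i$ be the orthogonal projection onto $E(x_i) \cong \mR^d$. By (\ref{eq-whitney}), $\pi_i$ is bi-Lipschitz on $X_i$. Thus $X_i$ is the graph of a function $\phi_i \colon \pi_i(X_i) \to E(x_i)^{\perp}$. For $x \in X_i$ and $a = \pi_i(x)$, the plane $E(x)$ is the graph of a linear map $T_i(a)$. Again by (\ref{eq-whitney}), for $a,b \in \pi_i(X_i)$,
\begin{gather*}
|\phi_i(b) - \phi_i(a) - T_i(a)(b-a)| \leq C'|b-a|^{1+\alpha}, \\
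\|T_i(b) - T_i(a)\| \leq C'|b-a|^{\alpha}.
\end{gather*}
Under these two conditions, Whitney's theorem \cite[Chapter~VI, Theorem~4]{Stein} extends $\phi_i$ to a $C^{1+\alpha}$ function on $\mR^d$ whose derivative on $\pi_i(X_i)$ is $T_i$.

After translating their images apart, the maps $\pi_i$ embed $X$ in $\mR^d$. Let $x \in X_i$ and $sx \in X_j$. In the new embedding, $s$ is given near $\pi_i(x)$ by the $C^{1+\alpha}$ map $a \mapsto \pi_j f_s(a + \phi_i(a))$. Its derivative at $\pi_i(x)$ is
$$(\pi_j|_{E(sx)}) \circ A_s(x) \circ (\pi_i|_{E(x)})^{-1},$$
which is invertible. So we obtain a model of dimension $d$, whose derivative cocycle is continuously conjugate to $A|_E$. It is neutral by Lemma~\ref{lem-basic}(1).
\end{proof}

\section{Commutator estimates}\label{sec-commutators}

For a $C^{1+\alpha}$-diffeomorphism $g$ of $\mR^d$, set
$$|g|_0 = \sup_z |g(z) - z|, \quad |g|_1 = \sup_z \|Dg(z) - I\|, \quad |g|_{1+\alpha} = \sup_{z \neq z'} \frac{\|Dg(z) - Dg(z')\|}{|z-z'|^{\alpha}} .$$
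Call $g$ \emph{$(a,c)$-small} if $|g|_0 \leq a$ and $|g|_{1+\alpha} \leq c$. Taylor's formula then gives $|g|_1 \leq 2a/t + c\,t^{\alpha}$ for every $t > 0$. Taking $t^{1+\alpha} = a/c$, we get
\begin{equation}\label{eq-interp}
|g|_1 \leq 3a^{\theta}c^{1-\theta}.
\end{equation}
Given an embedding $X \subset \mR^d$, we say that $g$ \emph{represents} $\gamma \in \G$ on a ball $B$ if $g = \gamma$ and $g^{-1} = \gamma^{-1}$ on $X \cap B$.

We first find many elements with small representatives. Pigeonhole arguments of this kind are used in dimension one in \cite{Akhmedov,DKN}.

\begin{prop}\label{prop-small}
Consider a neutral model of dimension $d$, and let $\eta, \e > 0$. There is a point $x \in X$ such that for all large $n$, there exist $\delta > 0$ and a set $W$ of words of length $n$ with the following properties:
\begin{enumerate}
\item $\mP[u_n \in W] \geq e^{-\e n/2}$;
\item in the coordinate $z = (y-x)/\delta$, each element $v^{-1}u$ with $u,v \in W$ is represented on $B_2$ by an $(\eta,\eta)$-small diffeomorphism.
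\end{enumerate}
\end{prop}

\begin{proof}
Fix a point $x$ at which the neutrality condition holds almost surely. Let $\tau > 0$, and put $\Lambda = e^{\tau n}$ and $\delta = \Lambda^{-4/\alpha}$. For a word $u = s_n \cdots s_1$, write $A_j = A_{u_j}(x)$. Let $W_0$ be the set of words with $\|A_j^{\pm 1}\| \leq \Lambda$ for all $j \leq n$. For large $n$, it has probability at least $1/2$.

For $u \in W_0$ and $1 \leq j \leq n$, define
$$g_j(z) = \delta^{-1} A_j^{-1}\big( f_{s_j}(u_{j-1}x + \delta A_{j-1} z) - u_j x \big).$$
Then $g_j(0) = 0$ and $Dg_j(0) = I$. The H\"older constant of $Dg_j$ is at most $C\Lambda^{3}\delta^{\alpha} = C/\Lambda$. Since $n/\Lambda \to 0$, the chain rule shows that all the compositions $g_j \circ \cdots \circ g_1$ differ from the identity by $O(n/\Lambda)$ in the $C^{1+\alpha}$-norm on $B_6$. For $G_u = g_n \circ \cdots \circ g_1$ we have
\begin{equation}\label{eq-rescale}
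f_u(x + \delta z) = ux + \delta A_u(x) G_u(z).
\end{equation}

Divide the range of the pair $(ux, A_u(x))$, for $u \in W_0$, into cells of diameter at most $\delta\Lambda^{-2}$. For large $n$, at most $\Lambda^{C'}$ cells are needed, where $C'$ depends only on $d$ and $\alpha$. Let $W$ consist of the words in a most probable cell. Then (1) holds for large $n$, provided that we chose $\tau < \e/(2C')$.

For $u,v \in W$, the affine map
$$H(z) = A_v(x)^{-1}\big(A_u(x) z + \delta^{-1}(ux - vx)\big)$$
differs from the identity by $O(1/\Lambda)$ on $B_6$. Hence $G = G_v^{-1} \circ H \circ G_u$ is defined on $B_5$, and differs there from the identity by $O(n/\Lambda)$ in the $C^{1+\alpha}$-norm.

Let $y = x + \delta z \in X$ with $z \in B_5$, and put $y' = x + \delta G(z)$. By (\ref{eq-rescale}), $f_v(y') = uy$. The successive images of $y'$ under the letters of $v$ stay within $7\delta\Lambda$ of $X$, and $\delta \Lambda \to 0$. So for large $n$ they lie where the identities $f_{s^{-1}} \circ f_s = Id$ hold. It follows that $y' = v^{-1}uy$.

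Finally, let $\chi$ be a fixed cutoff function, equal to $1$ on $B_4$ and supported in $B_5$. For large $n$, the map $g = Id + \chi \cdot (G - Id)$ is an $(\eta,\eta)$-small diffeomorphism. In the coordinate $z$, it equals $v^{-1}u$ on $X \cap B_4$. Exchanging $u$ and $v$ shows that $u^{-1}v$ maps $X \cap B_2$ into $B_4$. Hence $g^{-1} = u^{-1}v$ on $X \cap B_2$.
\end{proof}

We now follow the commutator scheme of Ghys \cite{Ghys}. The derivative lost at each step is recovered from (\ref{eq-interp}).

\begin{proof}[Proof of Theorem~\ref{thm-zass}]
By Proposition~\ref{prop-model} and Theorem~\ref{thm-neutral}, there is a neutral model. Apply Proposition~\ref{prop-small}, with $\eta$ to be chosen below in terms of $k$ and $\alpha$. Use the coordinate $z$, and let $Z$ be the image of $W^{-1}W$ in $\G$. The walk is symmetric, so
$$\mP[u_{2n} \in Z] \geq \mP[u_n \in W]^2 \geq e^{-\e n}.$$

Suppose that $b = 3a^{\theta}c^{1-\theta} \leq 1/2$. Let $g$ be a composition of at most $4k$ maps, each of which is $(a,c)$-small or is the inverse of such a map. By (\ref{eq-interp}) and the chain rule,
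$$|g|_0 \leq 4ka, \qquad |g|_1 \leq C_0 b, \qquad |g|_{1+\alpha} \leq C_0 c,$$
where $C_0$ depends only on $k$. Also, for any $g$ and $h$,
$$|ghg^{-1}h^{-1}|_0 = \sup_z |gh(z) - hg(z)| \leq |g|_1 |h|_0 + |h|_1 |g|_0 .$$
So there is $C = C(k) \geq 1$ such that the commutator of two products of $k$ maps which are $(a,c)$-small is $(Cab, Cc)$-small.

Accordingly, define
$$a_0 = c_0 = \eta, \qquad b_j = 3a_j^{\theta}c_j^{1-\theta}, \qquad a_{j+1} = Ca_jb_j, \qquad c_{j+1} = Cc_j .$$
Then $b_{j+1} = Cb_j^{1+\theta}$. Choose $\eta$ with $3C^{1/\theta}\eta \leq 1/2$ and $8k\eta \leq 1$. By induction $C^{1/\theta}b_j \leq \e_j \leq 1/2$. Hence $a_j \leq 2^{-j}\eta$, and $a_j \leq b_j \leq \e_j$.

Suppose that the elements of $\cC_k^j(Z)$ are represented on $B_r$ by $(a_j,c_j)$-small maps. Each of these maps moves points by at most $a_j$. So the elements of $\cC_k^{j+1}(Z)$ are represented on $B_{r - 4ka_j}$ by the corresponding commutators, which are $(a_{j+1},c_{j+1})$-small. We start with $r = 2$, and $\sum_j 4ka_j \leq 1$. Thus each element of $\cC_k^j(Z)$ is represented on $B_1$ by a map $g$ with $|g|_0 \leq \e_j$ and $|g|_1 \leq \e_j$.
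\end{proof}

\section{Linear representations}\label{sec-linear}

We use three classical theorems.
\begin{itemize}
\item (Kesten) Let $G$ be a non-amenable quotient of $\mF$. There is $\beta < 1$ such that $\mP[u_n \in H] \leq \beta^n$ for all $n$ and all amenable subgroups $H \subset G$. Indeed, the Markov operator has norm $\beta < 1$ on $\ell^2(G)$, and $\ell^2(G/H)$ is weakly contained in $\ell^2(G)$; see \cite[Appendices F and G]{BHV}.
\item (Zassenhaus) For each $m$ there is $t = t(m)$ such that every solvable subgroup of $\GL_m(\bk)$, over any field $\bk$, has derived length at most $t$; see \cite[Chapter~3]{Wehrfritz}.
\item (Tits) A finitely generated amenable linear group is virtually solvable \cite{Tits}.
\end{itemize}

Let $\omega$ be the iterated commutator word in $2^{t+1}$ variables whose vanishing defines derived length at most $t+1$. The next lemma is an elementary case of the escape from subvarieties of Eskin, Mozes and Oh \cite{EMO}.

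\begin{lemma}\label{lem-escape}
For each $m$ there is $k = k(m)$ such that the following holds for every field $\bk$ and every symmetric set $T \subset \GL_m(\bk)$ containing $1$. If $\omega = 1$ whenever its variables lie in $T^k$, then $\langle T \rangle$ is solvable. In particular, if $\cC_k(T)$ generates a solvable group, then so does $T$.
\end{lemma}

\begin{proof}
In each variable $g$, the entries of $\omega - I$ are polynomials in the entries of $g$ and $g^{-1}$, of degree at most some $e = e(m)$. Consider the representation $\pi(g) = (1 \oplus g \oplus {}^{t}g^{-1})^{\otimes e}$. Then $\omega(g_1, g_2, \ldots) - I$ is a multilinear function of $\pi(g_1), \pi(g_2), \ldots$. The linear spans of the sets $\pi(T^i)$ increase with $i$, and are constant as soon as two consecutive ones agree. So for $k = (2m+1)^{2e}$, the span of $\pi(T^k)$ contains $\pi(\langle T \rangle)$. Hence $\omega = 1$ on $\langle T \rangle$.

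If $\cC_k(T)$ generates a solvable group, then that group has derived length at most $t$, and so $\omega = 1$ on $T^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tower}]
Let $\cR$ be the class of $m$-dimensional representations $\rho$ of $\G$ such that $\rho(\G_{\ell})$ is solvable for some $\ell$. Let $N$ be the intersection of their kernels.

We first show that $\G/N$ is amenable. Let $Z$ be given by Theorem~\ref{thm-zass}, for $k = k(m)$ and any $\e > 0$. Let $\rho \in \cR$, with $\rho(\G_{\ell})$ solvable. The point $0 \in X$ projects to some coset $g\G_{\ell}$, whose preimage in $X$ is open. For large $j$, the elements of $\cC_k^j(Z)$ keep $0$ in this preimage, so they lie in $g\G_{\ell}g^{-1}$. Thus $\cC_k^j(\rho(Z))$ generates a solvable group. Applying Lemma~\ref{lem-escape} $j$ times, we find that $\rho(\langle Z \rangle)$ is solvable. Its derived length is at most $t(m)$. This holds for all $\rho \in \cR$, so the image of $\langle Z \rangle$ in $\G/N$ is solvable. It contains $u_{2n}$ with probability at least $e^{-\e n}$. As $\e$ is arbitrary, Kesten's theorem shows that $\G/N$ is amenable.

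Let $\Delta_i$ be the intersection of the subgroups of index at most $i$ in $\G$. It is normal and has finite index. We claim that for some $i$, the group $\rho(\Delta_i)$ is solvable for all $\rho \in \cR$. If not, choose $\rho_i \in \cR$ with $\rho_i(\Delta_i)$ not solvable, and let $\rho_{\infty}$ be their ultraproduct along a non-principal ultrafilter. This is an $m$-dimensional representation of $\G/N$ over a field. By Tits' theorem, $\rho_{\infty}(\Delta_{i_0})$ is solvable for some $i_0$. Let $T$ be a finite symmetric generating set of $\Delta_{i_0}$ containing $1$. The statement that $\omega = 1$ on $\rho_{\infty}(T)^k$ consists of finitely many equations, so it also holds for some $\rho_i$ with $i \geq i_0$. By Lemma~\ref{lem-escape}, $\rho_i(\Delta_{i_0})$ is solvable. This is a contradiction.

Fix $i$ as in the claim. The groups $\G_{\ell}\Delta_i$ decrease and contain $\Delta_i$, so they are constant from some index $\ell(m)$ on. For $\rho \in \cR$, choose $\ell \geq \ell(m)$ with $\rho(\G_{\ell})$ solvable. Then $\rho(\G_{\ell}\Delta_i)$ is solvable, and it contains $\rho(\G_{\ell(m)})$.
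\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-universal}]
An $m$-dimensional representation $\rho$ of $\G$ takes values in $\GL_m(R)$, for some finitely generated integral domain $R$. The maximal ideals of $R$ have finite residue fields and zero intersection. Each reduction of $\rho$ modulo such an ideal has finite image. As the solenoid is universal, it is trivial on some $\G_{\ell}$. By Theorem~\ref{thm-tower}, every reduction of $\rho(\G_{\ell(m)})$ is solvable, of derived length at most $t(m)$. The same is then true of $\rho(\G_{\ell(m)})$.

The fundamental group of a closed hyperbolic surface is linear and is not virtually solvable. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-flat}]
If (1) holds, then $\pi_1(M_0)$ is virtually solvable by Theorem~\ref{thm-universal}. A closed manifold of non-positive curvature with solvable fundamental group is flat \cite{Yau}, so (3) holds. A closed flat $n$-manifold is finitely covered by a torus. Its universal solenoid is thus defined by any chain $N_{\ell}! \cdot \mZ^n$ with $N_{\ell}$ increasing. When $N_{\ell}$ grows fast enough, this solenoid embeds in a $C^{\infty}$-foliation by \cite[section~8]{CH2011}. So (3) implies (2), which implies (1).
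\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fiber}(1)]
A continuous representation of $K$ over a finite field is trivial on some $\G_{\ell}$. So the closure $U$ of the image of $\G_{\ell(m)}$ is the required open subgroup. If $K \subset \GL_m(\widehat{\mZ})$, then $U$ has solvable reduction modulo every prime $p$. The kernel of $\GL_m(\mZ_p) \to \GL_m(\mZ/p\mZ)$ is a pro-$p$ group, so $U$ is prosolvable.
\end{proof}

\section{Solenoids with $p$-adic fibers}\label{sec-padic}

In a pro-$p$ group, iterated commutators always converge to the identity, so the argument of section~\ref{sec-linear} gives no information. We use instead the rate of convergence in Theorem~\ref{thm-zass}. We write every element of a compact subgroup as a rapidly convergent product of commutators, in the manner of the Solovay--Kitaev procedure \cite{GS}. This produces a compact group of maps which are all Lipschitz-close to the identity, and such a group must be trivial.

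In this section, subgroups are closed and generation is topological, except in the notation $\langle Z \rangle$. A subgroup $A$ of a pro-$p$ group $P$ is \emph{powerfully embedded} if $[A,P] \subset A^p$, or $[A,P] \subset A^4$ when $p = 2$. The group $P$ is \emph{powerful} if it is powerfully embedded in itself. We need the following facts. The last two are stated in the references for finite $p$-groups, and pass to inverse limits.
\begin{enumerate}
\item[(P1)] A compact $p$-adic Lie group is linear and has an open powerful pro-$p$ subgroup. Its subgroups are $p$-adic Lie groups, and there is a common bound on their numbers of generators. If $A$ is powerful with $r$ generators, then $[A : A^{p^e}] \leq p^{er}$. See \cite{DDMS}.
\item[(P2)] A normal subgroup of a powerful group $U$ which is contained in $U^{p^2}$ is powerful \cite[Theorem~1.1]{GJ}.
\item[(P3)] If $A$ and $B$ are powerfully embedded in $P$, then so is $[A,B]$ \cite{LM}. Moreover, $[A^{p^e},B] = [A,B]^{p^e}$ \cite[Lemma~3.1]{Shalev}.
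\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-fiber}(2)]
Replacing $M_0$ by some $M_{\ell}$, we may assume that $K$ is a pro-$p$ group. Let $r$ bound the number of generators of its subgroups. Suppose that $K$ is not virtually solvable. The image of $\G$ is dense in $K$, so it is not amenable, by Tits' theorem.

Put $k = 2r+1$ and $k' = 4k^2$. Apply Theorem~\ref{thm-zass} with $k'$ in place of $k$. Regard $Z$ as a subset of $K$, and set $Z_j = \cC_{k'}^j(Z)$. If $\e$ is small, then $\langle Z \rangle$ is not amenable, by Kesten's theorem. So its closure $H$ is not solvable.

The terms $H^{(i)}$ of the derived series are non-trivial, and they eventually lie in any given open subgroup of $H$. Their dimensions are eventually constant. By (P1) and (P2), we can fix $i \geq 1$ such that $P = H^{(i)}$ is powerful and $[P,P]$ is open in $P$. Fix $e$ with $P^{p^e} \subset [P,P]$.

\emph{Generators.} Let $A$ and $B$ be normal subgroups of $H$, each generated by a subset of a symmetric set $T$ containing $1$. We claim that $[A,B]$ is generated by a subset of $\cC_k(T)$. Indeed, $[A,B]$ is the normal closure in $AB$ of the commutators $[a,b]$ of the given generators. Its Frattini quotient is a vector space of dimension at most $r$. That space is therefore spanned by the conjugates $w[a,b]w^{-1} = [waw^{-1}, wbw^{-1}]$, where $w$ has length at most $r$ in these generators. These conjugates lie in $\cC_k(T)$, as claimed.

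It follows that $P$ is generated by a subset of $\cC_k^i(Z)$, and $[P,P]$ by a subset of $\cC_k^{i+1}(Z)$. Since $\cC_k(Z) \subset Z^{4k}$, we have $\cC_k^2(Z) \subset \cC_{k'}(Z)$. So both of these sets lie in $Z_i$.

\emph{Chains.} We claim that for each $j \geq 0$ there is a chain
$$P^{(j)} = A_0 \supset A_1 \supset \cdots \supset A_{2^j} = P^{(j+1)}$$
with $A_t^{p^e} \subset A_{t+1}$, whose terms are normal in $H$, powerfully embedded in $P$, and generated by subsets of $Z_{i+j}$. We have shown this for $j = 0$. Given the chain for $j$, the chain for $j+1$ is
$$[A_0,A_0] \supset [A_0,A_1] \supset [A_1,A_1] \supset [A_1,A_2] \supset \cdots \supset [A_{2^j},A_{2^j}].$$
It has the required properties, with the same $e$, by (P3) and the claim on generators.

By (P1), consecutive terms of these chains have index at most $p^{er}$. So each element of $P^{(j)}$ is congruent, modulo $P^{(j+1)}$, to a product of at most $2^j p^{er}$ elements of $Z_{i+j}$.

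\emph{Conclusion.} Choose $J$ with $\sum_{j \geq J} 2^j p^{er} \e_{i+j} < 1/4$. Give each element of $Z_j$ the weight $\e_j$. Then every $g \in P^{(J)}$ is a limit in $K$ of finite products of total weight less than $1/4$. By Theorem~\ref{thm-zass}(2), the successive factors of such a product keep the points of $X \cap B_{1/2}$ inside $B_1$. So on $X \cap B_{1/2}$, its displacement function is bounded by $1/4$, and has Lipschitz constant at most $\exp(1/4) - 1 < 1/2$. These bounds pass to the limit $g$.

Choose $g$ in the compact group $P^{(J)}$ so that $|g \cdot 0|$ is maximal. The maximum is positive, because $P^{(J)}$ is non-trivial and $K$ acts freely on $X$. The Lipschitz bound, applied to the points $0$ and $g \cdot 0$, gives
$$|g^2 \cdot 0 - 2(g \cdot 0)| \leq \tfrac{1}{2}|g \cdot 0| .$$
Hence $|g^2 \cdot 0| \geq \frac{3}{2}|g \cdot 0|$, which contradicts maximality.
\end{proof}

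\section{Remarks and Questions}\label{sec-remarks}

The foliation was used only to construct a model, and we used only that $\G$ is finitely generated. So the theorems apply equally to any equicontinuous Cantor minimal set of a finitely generated group of $C^{1+\alpha}$-diffeomorphisms. For example, the action of a finitely generated non-abelian free group on its profinite completion is not conjugate to the restriction of a $C^{1+\alpha}$-action on any manifold.

Question~9.1 of \cite{CH2011} asks whether a $C^r$-foliation with a compact leaf $L_0$ without holonomy can be perturbed so as to contain every solenoid with base $L_0$. By Theorem~\ref{thm-universal}, the answer is negative for every $r > 1$ when $L_0$ is a hyperbolic manifold.

The H\"older condition enters in the construction of the center manifold, in the rescaling argument, and in (\ref{eq-interp}). Our method gives no obstruction in class $C^1$. It also does not prove Conjecture~\ref{conj-CH} as stated, and it gives no reason to expect that ``solvable'' can be replaced by ``abelian''.

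For the universal solenoid of a manifold with infinite linear fundamental group, Problem~\ref{prob-embed} is now settled in every class $C^r$ with $r > 1$, unless the group is virtually solvable but not virtually abelian. We do not resolve that case.

\begin{quest}
Does the universal solenoid of every closed nilmanifold embed in a $C^{\infty}$-foliation? Does the universal solenoid of a closed $3$-manifold with Sol geometry embed in a $C^2$-foliation?
\end{quest}

Theorem~\ref{thm-fiber} controls the representations of the fiber one dimension at a time. It leaves open the case of finite simple groups of unbounded rank.

\begin{quest}
Can the fiber of a McCord solenoid embedded in a $C^2$-foliation have infinitely many alternating groups as quotients?
\end{quest}

Finally, topological equicontinuity is essential in section~\ref{sec-center}, so our proof does not extend to measurable embeddings.

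\begin{quest}
Can a $C^2$-action of a non-abelian free group on a compact manifold preserve a probability measure for which it is measurably isomorphic to the action on the profinite completion?
\end{quest}

\end{document}
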